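\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bta}{\boldsymbol{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
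\newcommand{\into}{\int_{\Omega}}

\title[A short existence proof for a cross-diffusion Cahn-Hilliard system]{A short proof of the existence of weak solutions to a cross-diffusion Cahn-Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrlacher, Marino and Pietschmann proved the existence of global weak solutions to a degenerate cross-diffusion Cahn-Hilliard system in which a single species separates from the rest of a mixture. We give a short proof of their theorem. The approximate problem is a finite-dimensional gradient flow, solved by Peano's theorem, and one passage to the limit yields the weak solution. No time discretization, fixed point map or nonlinear elliptic problem is involved. The proof works in every space dimension and for all initial data of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the existence theorem of Ehrlacher, Marino and Pietschmann \cite{EMP}. Their model describes $n+1$ species, $n\ge1$, which fill a bounded regular domain $\Om\subset\R^d$. The vector $\bu=(u_0,\dots,u_n)$ of volume fractions takes its values in the simplex
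\[
\cZ:=\Big\{\bu\in[0,1]^{n+1}:\ \sum_{i=0}^n u_i=1\Big\}
\]
and evolves according to
\begin{equation}\label{system}
\partial_t\bu=\dv\big(M(\bu)\nabla D_{\bu}E(\bu)\big),\qquad
E(\bu)=\into\Big(\sum_{i=0}^n(u_i\ln u_i-u_i+1)+\frac\eps2|\nabla u_0|^2+\beta u_0(1-u_0)\Big)dx .
\end{equation}
Here $\eps,\beta>0$, and the mobility matrix $M$, recalled in Section~\ref{sec:prelim}, degenerates on the boundary of $\cZ$. Only $u_0$ carries a gradient energy. The other species thus solve second-order equations with a rough drift that contains third derivatives of $u_0$.

We first recall the earlier work on which the proof draws.

\subsubsection*{Cahn-Hilliard systems}
Elliott and Garcke constructed weak solutions for degenerate mobilities, both for one equation \cite{EG96} and for systems with a positive definite gradient energy \cite{EG97}. From \cite{EG96} we borrow the idea of making the mobility positive and of identifying the limit flux through an integration by parts. Splitting the mobility into two square roots in order to take weak limits is also a known device, see Dai and Du \cite{DD}. Maxwell-Stefan-Cahn-Hilliard systems with a gradient energy for every species are analysed in \cite{HJT}.

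\subsubsection*{Cross-diffusion systems with size exclusion}
For $\eps=\beta=0$, system \eqref{system} is covered by the boundedness-by-entropy method \cite{BDPS,J15}. There $\bu$ is an explicit $\cZ$-valued function $\sigma(\bv)$ of the entropy variables $\bv$. Galerkin schemes in these variables are studied in \cite{Egger,BPS}. The construction closest to ours is due to Braukhoff, Huber and J\"ungel \cite{BHJ}. For second-order stochastic systems, they add a small coercive linear operator to the map from entropy variables to densities, and take the sum as the unknown of an evolution equation in a Hilbert space. We use a finite-dimensional form of their idea.

For $\eps>0$, recovering $\bu$ from the chemical potentials means solving an elliptic system with logarithmic nonlinearities. In \cite{EMP} this is done by minimization. The minimizers are shown to be bounded away from zero, to lie in $H^2$ and to depend continuously on the data, and a regularized time-discrete scheme is then solved by Schauder's theorem. The same strategy is applied to a nonlocal model in \cite{DMPZ}. Stationary states and a finite volume scheme for \eqref{system} are considered in \cite{CEMP}. We know of no proof of the existence theorem other than that of \cite{EMP}.

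\subsubsection*{Contribution and structure of the paper}
The model, the notion of solution and the theorem (for $d\le3$ and $H^2$ data) belong to \cite{EMP}. So does the idea of estimating the dissipation by comparison with the case of equal cross-diffusion coefficients. Our contribution is a shorter route, which rests on three observations.
\begin{itemize}
\item[(a)] Let $P$ be a spectral projection of the Neumann Laplacian. We use $\brho=P\sigma(\bv)+\delta\bv$ as the unknown and evaluate the Cahn-Hilliard energy at $\rho_0$, while the mobility is evaluated at $\bu=\sigma(\bv)$. The result is an ordinary differential equation with an exact energy identity, and $\bu\in\cZ$ by definition.
\item[(b)] If a matching multiple of $\delta$ is added to the mobility, the formal a priori estimate carries over to the approximation without error terms. If the spectrum is cut off at $\delta^{-2}$, the projection error disappears from the fourth-order term as $\delta\to0$. One parameter is therefore enough.
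\item[(c)] The quotient $u_i/(1-u_0)$ in the weak formulation is discontinuous on $\cZ$, but its product with $\sqrt{u_0(1-u_0)}$ is continuous. The limit of the drift, which in \cite[Section~5]{EMP} requires a decomposition of the domain, becomes the limit of a product of a strongly and a weakly convergent sequence.
\end{itemize}

Section~\ref{sec:prelim} contains the setting and the theorem. The approximate system is solved in Section~\ref{sec:approx}, uniform bounds are derived in Section~\ref{sec:est}, and the limit is taken in Section~\ref{sec:limit}. No result of \cite{EMP} is used.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{Notation}
Let $d\ge1$, $T>0$ and $Q:=(0,T)\times\Om$. The bounded domain $\Om$ is regular, by which we mean that it is of class $C^{1,1}$ or convex (see also Remark~\ref{rem:lip}), and $\bn$ is its outer normal. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Om)$, and $\|\cdot\|_Q$ for the norm of $L^2(Q)$. The notation is the same for vector and matrix valued functions. We abbreviate $L^2(0,T;H^l(\Om))$ by $L^2H^l$ and set
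\[
\mathcal W:=\big\{f\in L^2H^1:\ \partial_tf\in L^2(0,T;H^1(\Om)')\big\}.
\]
The rows of $\nabla\bv$ are the $\nabla v_i$, the colon is the Frobenius product, and $\be_0:=(1,0,\dots,0)\in\R^{n+1}$.

The space $\mathcal W$ embeds continuously into $C([0,T];L^2(\Om))$ and, by the Aubin-Lions lemma \cite[Corollary~4]{Simon}, compactly into $L^2(Q)$. We also use the following consequence of dominated convergence:
\begin{equation}\label{product}
|f^\delta|\le C,\quad f^\delta\to f\text{ a.e.},\quad g^\delta\rightharpoonup g\text{ in }L^2(Q)
\qquad\Longrightarrow\qquad f^\delta g^\delta\rightharpoonup fg\text{ in }L^2(Q).
\end{equation}

The Neumann eigenfunctions of $-\Delta$ form an orthogonal basis of both $L^2(\Om)$ and $H^1(\Om)$. For $\delta>0$, let $V_\delta$ be the span of those with eigenvalue at most $\delta^{-2}$, and let $P_\delta$ be the $L^2$-orthogonal projection onto $V_\delta$, acting componentwise on vectors. The space $V_\delta$ is finite-dimensional, contains the constants and is invariant under $\Delta$. Expansion in the eigenbasis shows that, for $f\in H^1(\Om)$ and $\phi\in V_\delta$,
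\begin{equation}\label{proj}
\|\nabla P_\delta f\|\le\|\nabla f\|,\qquad \|f-P_\delta f\|\le\delta\|\nabla f\|,\qquad (\nabla f,\nabla\phi)=-(\Delta P_\delta f,\phi).
\end{equation}
Moreover $P_\delta f\to f$ as $\delta\to0$, in $L^2(\Om)$ if $f\in L^2(\Om)$ and in $H^1(\Om)$ if $f\in H^1(\Om)$. Elliptic regularity for the Neumann problem \cite[Chapters~2 and~3]{Grisvard} gives, with $C$ depending only on $\Om$,
\begin{equation}\label{elliptic}
\|\phi\|_{H^2(\Om)}\le C\big(\|\phi\|+\|\Delta\phi\|\big)\qquad\text{for all }\phi\in V_\delta .
\end{equation}

\subsection{The cross-diffusion Cahn-Hilliard system}
Given numbers $K_{ij}=K_{ji}>0$ for $0\le i\ne j\le n$, the mobility is the symmetric matrix with entries
\[
M_{ij}(\bu):=-K_{ij}u_iu_j\quad(i\ne j),\qquad M_{ii}(\bu):=\sum_{j\ne i}K_{ij}u_iu_j .
\]
Here and below, $j$ runs through $\{0,\dots,n\}\setminus\{i\}$. For $\bu\in\cZ$ and $1\le i\le n$, set $\kappa_i(\bu):=u_i/(1-u_0)$ if $u_0<1$ and $\kappa_i(\bu):=0$ if $u_0=1$, so that $0\le\kappa_i\le1$. In components, \eqref{system} becomes
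\begin{equation}\label{finalsys}
\begin{aligned}
\partial_tu_i&=\dv\Big(\sum_{j\ne i}K_{ij}(u_j\nabla u_i-u_i\nabla u_j)-K_{i0}\kappa_i(\bu)J\Big),\qquad 1\le i\le n,\\
J&=u_0(1-u_0)\nabla w,\qquad w=-\eps\Delta u_0+\beta(1-2u_0),\qquad u_0=1-\sum_{i=1}^nu_i .
\end{aligned}
\end{equation}
It is completed by no-flux boundary conditions and the initial condition $\bu(0)=\bu^0$.

We collect the algebra needed later. Let $k$ and $\overline K$ be the smallest and the largest of the $K_{ij}$, and let $S(\bu):=\diag(\bu)-\bu\bu^T$. For $\bu\in\cZ$ and $\bz\in\R^{n+1}$,
\[
\bz\cdot M(\bu)\bz=\sum_{i<j}K_{ij}u_iu_j(z_i-z_j)^2,\qquad
\bz\cdot S(\bu)\bz=\sum_{i=0}^nu_iz_i^2-(\bu\cdot\bz)^2=\sum_{i<j}u_iu_j(z_i-z_j)^2 .
\]
Hence, as symmetric matrices,
\begin{equation}\label{matrices}
0\le S(\bu)\le I,\qquad kS(\bu)\le M(\bu)\le\overline K I .
\end{equation}
Define $L:\R^{n+1}\to\R$ and $\sigma:\R^{n+1}\to\cZ\cap(0,1)^{n+1}$ by
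\[
L(\bz):=\ln\sum_{i=0}^ne^{z_i},\qquad \sigma_i(\bz):=\partial_{z_i}L(\bz)=e^{z_i-L(\bz)} .
\]
The Hessian of $L$ is $S(\sigma(\bz))$, so $L$ is convex and $\sigma$ is monotone and Lipschitz. If $\bv\in H^1(\Om)^{n+1}$ and $\bu=\sigma(\bv)$, then $\bu\in H^1(\Om)^{n+1}$, and the chain rule gives
\begin{equation}\label{chain}
\nabla\bu=S(\bu)\nabla\bv,\qquad u_iu_j\nabla(v_i-v_j)=u_j\nabla u_i-u_i\nabla u_j .
\end{equation}

\subsection{Notion of weak solution and main result}
The following is the notion of solution of \cite[Definition~2.1]{EMP}.

\begin{definition}\label{def}
A pair $(\bu,J)$ is a \emph{weak solution} of \eqref{finalsys} with initial datum $\bu^0$ if:
\begin{enumerate}
\item[(i)] $\bu(t,x)\in\cZ$ for a.e.\ $(t,x)\in Q$;
\item[(ii)] $u_i\in\mathcal W$ for $0\le i\le n$, $u_0\in L^2H^2$ and $J\in L^2(Q)^d$;
\item[(iii)] $\bu(0)=\bu^0$;
\item[(iv)] with $w:=-\eps\Delta u_0+\beta(1-2u_0)$, every $\bta\in(L^2H^1\cap L^\infty(Q))^d$ with $\bta\cdot\bn=0$ on $(0,T)\times\partial\Om$ satisfies
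\[
\int_QJ\cdot\bta\,dx\,dt=-\int_Qw\,\dv\big(u_0(1-u_0)\bta\big)\,dx\,dt;
\]
\item[(v)] for $1\le i\le n$ and every $\phi\in L^2H^1$,
\[
\int_0^T\langle\partial_tu_i,\phi\rangle_{H^1(\Om)',H^1(\Om)}\,dt
=-\int_Q\Big(\sum_{j\ne i}K_{ij}(u_j\nabla u_i-u_i\nabla u_j)-K_{i0}\kappa_i(\bu)J\Big)\cdot\nabla\phi\,dx\,dt .
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\bu^0:\Om\to\cZ$ be measurable, with $u_0^0\in H^1(\Om)$. Then \eqref{finalsys} has a weak solution with initial datum $\bu^0$.
\end{theorem}

This contains \cite[Theorem~2.2]{EMP}, where $d\le3$ and $\bu^0\in H^2(\Om)^{n+1}$. From now on $0<\delta\le\min\{1,1/(8\beta)\}$, and $C$ denotes constants that depend on the data but not on $\delta$.

\section{Existence of solutions to a regularized finite-dimensional system}\label{sec:approx}

In this section and the next, $\delta$ is fixed. We write $P:=P_\delta$ and equip $X:=V_\delta^{n+1}$ with the $L^2$ scalar product.

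\subsection{The regularized entropy}
The mixing entropy is the Legendre transform of $L$. We replace it by
\begin{equation}\label{Psi}
\Psi(\brho):=\max_{\bz\in X}\into\Big(\brho\cdot\bz-L(\bz)-\frac\delta2|\bz|^2\Big)dx,\qquad\brho\in X .
\end{equation}

\begin{lemma}\label{lem:Psi}
For each $\brho\in X$, the maximum in \eqref{Psi} is attained at a unique $\bv=\bv[\brho]\in X$, and
\begin{equation}\label{rho-v}
\brho=P\sigma(\bv)+\delta\bv .
\end{equation}
The map $\brho\mapsto\bv[\brho]$ is Lipschitz continuous and is the gradient of $\Psi$. Furthermore,
\begin{equation}\label{Psi-bounds}
\Psi(\brho)\ge\frac\delta2\|\bv\|^2-|\Om|\ln(n+1),\qquad\Psi(P\bu^0)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The integral in \eqref{Psi} is a strictly concave $C^1$ function of $\bz\in X$. It tends to $-\infty$ as $\|\bz\|\to\infty$, because $L(\bz)\ge z_0$. So it has a unique maximizer, and \eqref{rho-v} is the first-order condition.

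Let $\bv'=\bv[\brho']$. By \eqref{rho-v} and the monotonicity of $\sigma$ we have $\delta\|\bv'-\bv\|^2\le(\brho'-\brho,\bv'-\bv)$, which gives the Lipschitz bound. Taking $\bv$ as a competitor for $\Psi(\brho')$ and $\bv'$ as a competitor for $\Psi(\brho)$, we find
\[
(\brho'-\brho,\bv)\le\Psi(\brho')-\Psi(\brho)\le(\brho'-\brho,\bv') .
\]
Thus $\Psi$ is differentiable with gradient $\bv$.

Put $\bu=\sigma(\bv)$. Then $\bu\cdot\bv-L(\bv)=\sum_iu_i\ln u_i\ge-\ln(n+1)$, and inserting \eqref{rho-v} into \eqref{Psi} yields the first bound in \eqref{Psi-bounds}. The second holds because $(P\bu^0,\bz)=(\bu^0,\bz)$ for $\bz\in X$, and $\bu^0\cdot\bz\le\max_iz_i\le L(\bz)$ pointwise.
\end{proof}

\subsection{The approximate system}
To each $\brho\in X$ we attach the functions
\begin{equation}\label{variables}
\begin{gathered}
\bv:=\bv[\brho],\qquad\bu:=\sigma(\bv),\qquad w:=-\eps\Delta\rho_0+\beta(1-2\rho_0),\\
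\bmu:=\bv+w\be_0,\qquad\bF:=\big(M(\bu)+k\delta I\big)\nabla\bmu .
\end{gathered}
\end{equation}
Note that $w\in V_\delta$ and $\bmu\in X$. By Lemma~\ref{lem:Psi}, $\bmu$ is the gradient of the $C^1$ function
\[
E_\delta(\brho):=\Psi(\brho)+\into\Big(\frac\eps2|\nabla\rho_0|^2+\beta\rho_0(1-\rho_0)\Big)dx
\]
on $X$. The approximate system is
\begin{equation}\label{ode}
(\partial_t\brho,\bphi)=-(\bF,\nabla\bphi)\quad\text{for all }\bphi\in X,\qquad\brho(0)=P\bu^0 .
\end{equation}
Its dissipation $D:=(\bF,\nabla\bmu)$ is nonnegative by \eqref{matrices}.

\begin{theorem}\label{thm:ode}
Problem \eqref{ode} has a solution $\brho\in C^1([0,T];X)$ such that
\begin{equation}\label{energy}
\sup_{[0,T]}\big(\delta\|\bv\|^2+\|\rho_0\|_{H^1(\Om)}^2\big)+\int_0^TD\,dt\le C .
\end{equation}
\end{theorem}

\begin{proof}
The functions $\bv,\bmu\in X$ depend continuously on $\brho$, and $M\circ\sigma$ is bounded and continuous. By dominated convergence, \eqref{ode} is an ordinary differential equation in $X$ with continuous right-hand side. Peano's theorem provides a maximal solution on an interval $[0,T^*)$, and this solution is unbounded if $T^*<\infty$. The choice $\bphi=\bmu$ gives $\frac{d}{dt}E_\delta(\brho)=-D$. By \eqref{Psi-bounds}, \eqref{proj} and $s(1-s)\le\frac14$, it follows that
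\[
E_\delta(\brho(t))+\int_0^tD\,ds=E_\delta(P\bu^0)\le\frac\eps2\|\nabla u_0^0\|^2+\frac\beta4|\Om| .
\]
To bound $E_\delta$ from below, note that $\rho_0-\frac12=P(u_0-\frac12)+\delta v_0$ and $|u_0-\frac12|\le\frac12$. Therefore
\[
\into\rho_0(1-\rho_0)\,dx\ge-\big\|\rho_0-\tfrac12\big\|^2\ge-\frac{|\Om|}2-2\delta^2\|\bv\|^2 .
\]
Since $8\beta\delta\le1$, this and \eqref{Psi-bounds} give $E_\delta(\brho)\ge\frac\delta4\|\bv\|^2+\frac\eps2\|\nabla\rho_0\|^2-C$. So $\delta\|\bv\|^2$, $\|\nabla\rho_0\|$ and $\int_0^tD\,ds$ are bounded by $C$ on $[0,T^*)$. By \eqref{rho-v}, also $\|\brho\|\le|\Om|^{1/2}+\delta\|\bv\|\le C$. Hence $T^*=\infty$ and \eqref{energy} holds.
\end{proof}

\section{Estimates on the solutions of the regularized system}\label{sec:est}

All remaining bounds come from the dissipation. We set $a(\bu):=\sqrt{u_0(1-u_0)}$.

\begin{lemma}\label{lem:est}
The solution given by Theorem~\ref{thm:ode} satisfies
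\begin{align}
\|\bu\|_{L^2H^1}+\|\rho_0\|_{L^2H^2}+\|a(\bu)\nabla w\|_Q&\le C,\label{est1}\\
\|\bv\|_{L^2H^1}+\|\nabla w\|_Q&\le C\delta^{-1/2},\label{est2}\\
\|\brho\|_{\mathcal W}&\le C.\label{est3}
\end{align}
\end{lemma}

\begin{proof}
Write $S=S(\bu)$. By \eqref{matrices}, $D\ge k\into\nabla\bmu:(S+\delta I)\nabla\bmu\,dx$. We insert $\bmu=\bv+w\be_0$ and use $S\nabla\bv=\nabla\bu$ and $S_{00}=a(\bu)^2$ to obtain
\[
\nabla\bmu:(S+\delta I)\nabla\bmu
=\nabla\bv:S\nabla\bv+\delta|\nabla\bv|^2+2\nabla(u_0+\delta v_0)\cdot\nabla w+\big(a(\bu)^2+\delta\big)|\nabla w|^2 .
\]
The first term on the right is at least $|S\nabla\bv|^2=|\nabla\bu|^2$, since $0\le S\le I$. For the mixed term, recall that $w\in V_\delta$ and $P(u_0+\delta v_0)=\rho_0$. So \eqref{proj} gives
\[
\big(\nabla(u_0+\delta v_0),\nabla w\big)=-(\Delta\rho_0,w)=\eps\|\Delta\rho_0\|^2-2\beta\|\nabla\rho_0\|^2 .
\]
Altogether,
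\[
\|\nabla\bu\|^2+\delta\|\nabla\bv\|^2+2\eps\|\Delta\rho_0\|^2+\|a(\bu)\nabla w\|^2+\delta\|\nabla w\|^2\le\frac Dk+4\beta\|\nabla\rho_0\|^2 .
\]
Integrating in time and using \eqref{energy} and \eqref{elliptic}, we get \eqref{est1} and \eqref{est2}.

These bounds, \eqref{rho-v} and \eqref{proj} show that $\|\brho\|_{L^2H^1}\le C$. Since $\partial_t\rho_i\in V_\delta$, equation \eqref{ode} implies
\begin{equation}\label{ode-H1}
(\partial_t\rho_i,\phi)=-(F_i,\nabla P\phi)\qquad\text{for all }\phi\in H^1(\Om),
\end{equation}
where $F_i$ is the $i$-th row of $\bF$. Finally, $0\le M(\bu)+k\delta I\le(\overline K+k)I$ gives $\|\bF\|^2\le(\overline K+k)D$. Hence $\|\partial_t\rho_i\|_{H^1(\Om)'}^2\le CD$, and \eqref{est3} follows from \eqref{energy}.
\end{proof}

\section{Passing to the limit as \texorpdfstring{$\delta\to0$}{delta tends to 0} and proof of Theorem~\ref{thm:main}}\label{sec:limit}

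We now mark the approximate solutions and the functions \eqref{variables} with a superscript $\delta$. The letters $\bu$ and $w$ are reserved for the limits, and subsequences are not relabelled.

By Lemma~\ref{lem:est} and the Aubin-Lions lemma, there are $\bu$, $G$ and a sequence $\delta\to0$ along which
\begin{equation}\label{conv1}
\begin{gathered}
\brho^\delta\to\bu\quad\text{weakly in }\mathcal W^{n+1}\text{ and strongly in }L^2(Q)^{n+1},\\
\rho_0^\delta\rightharpoonup u_0\quad\text{in }L^2H^2,\qquad
G^\delta:=a(\bu^\delta)\nabla w^\delta\rightharpoonup G\quad\text{in }L^2(Q)^d .
\end{gathered}
\end{equation}
In particular, $w^\delta\rightharpoonup w:=-\eps\Delta u_0+\beta(1-2u_0)$ in $L^2(Q)$. The inequality $\|\nabla f\|_Q^2\le\|f\|_Q\|\Delta f\|_Q$, applied to $f=\rho_0^\delta-\rho_0^{\delta'}$, shows that $\rho_0^\delta\to u_0$ strongly in $L^2H^1$.

Next, \eqref{proj}, \eqref{est1} and \eqref{est2} give
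\begin{equation}\label{errors}
\|\bu^\delta-P_\delta\bu^\delta\|_Q\le C\delta,\qquad
\|\brho^\delta-P_\delta\bu^\delta\|_{L^2H^1}=\delta\|\bv^\delta\|_{L^2H^1}\le C\delta^{1/2}.
\end{equation}
Therefore $\bu^\delta\to\bu$ in $L^2(Q)^{n+1}$ and, along a further subsequence,
\begin{equation}\label{conv2}
\begin{aligned}
\bu^\delta&\to\bu&&\text{a.e.\ in $Q$ and weakly in }(L^2H^1)^{n+1},\\
y^\delta:=P_\delta u_0^\delta&\to u_0&&\text{a.e.\ in $Q$ and strongly in }L^2H^1 .
\end{aligned}
\end{equation}
As $\cZ$ is closed, $\bu\in\cZ$ almost everywhere. It remains to identify the limit of the Cahn-Hilliard terms.

\begin{lemma}\label{lem:J}
The function $J:=a(\bu)G\in L^2(Q)^d$ satisfies condition {\rm(iv)} of Definition~\ref{def}. Moreover, for $1\le i\le n$,
\begin{equation}\label{drift}
u_i^\delta u_0^\delta\nabla w^\delta\rightharpoonup\kappa_i(\bu)J\quad\text{in }L^2(Q)^d .
\end{equation}
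\end{lemma}

\begin{proof}
The function $b_i:=\kappa_ia$ is continuous on $\cZ$. This is clear where $u_0<1$. At the vertex $u_0=1$ it follows from $0\le b_i\le a$, since $a$ is continuous and vanishes there. By \eqref{product},
\[
u_i^\delta u_0^\delta\nabla w^\delta=b_i(\bu^\delta)G^\delta\rightharpoonup b_i(\bu)G=\kappa_i(\bu)J,
\]
which is \eqref{drift}.

Choose $m\in C_c^1(\R)$ with $m(s)=s(1-s)$ on $[0,1]$. Again by \eqref{product}, $m(u_0^\delta)\nabla w^\delta=a(\bu^\delta)G^\delta\rightharpoonup J$. We may replace $u_0^\delta$ by $y^\delta$ here, because \eqref{errors} and \eqref{est2} give
\[
\int_Q\big|m(u_0^\delta)-m(y^\delta)\big|\,|\nabla w^\delta|\,dx\,dt\le C\|u_0^\delta-y^\delta\|_Q\|\nabla w^\delta\|_Q\le C\delta\cdot\delta^{-1/2}\to0 .
\]
Let $\bta$ be as in (iv). Since $\bta$ is bounded and $\bta\cdot\bn=0$, we obtain
\[
\int_QJ\cdot\bta\,dx\,dt=\lim_{\delta\to0}\int_Qm(y^\delta)\nabla w^\delta\cdot\bta\,dx\,dt
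=-\lim_{\delta\to0}\int_Qw^\delta\big(m'(y^\delta)\nabla y^\delta\cdot\bta+m(y^\delta)\dv\bta\big)\,dx\,dt .
\]
By \eqref{conv2} and dominated convergence, the expression in brackets converges strongly in $L^2(Q)$ to $\dv(m(u_0)\bta)=\dv(u_0(1-u_0)\bta)$. As $w^\delta\rightharpoonup w$ in $L^2(Q)$, this proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i), (ii) and (iv) of Definition~\ref{def} have been established. Evaluation at $t=0$ is a bounded linear map from $\mathcal W$ to $L^2(\Om)$, and $\brho^\delta(0)=P_\delta\bu^0\to\bu^0$. So (iii) follows from \eqref{conv1}.

To prove (v), let $1\le i\le n$. By \eqref{variables} and \eqref{chain},
\[
F_i^\delta=\sum_{j\ne i}K_{ij}\big(u_j^\delta\nabla u_i^\delta-u_i^\delta\nabla u_j^\delta\big)-K_{i0}u_i^\delta u_0^\delta\nabla w^\delta+k\delta\nabla v_i^\delta .
\]
We apply \eqref{product} and \eqref{conv2} to the sum, \eqref{drift} to the second term and \eqref{est2} to the last. This gives
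\[
F_i^\delta\rightharpoonup\sum_{j\ne i}K_{ij}(u_j\nabla u_i-u_i\nabla u_j)-K_{i0}\kappa_i(\bu)J\quad\text{in }L^2(Q)^d .
\]
For $\phi\in L^2H^1$, equation \eqref{ode-H1} yields
\[
\int_0^T\langle\partial_t\rho_i^\delta,\phi\rangle_{H^1(\Om)',H^1(\Om)}\,dt=-\int_QF_i^\delta\cdot\nabla P_\delta\phi\,dx\,dt .
\]
By \eqref{proj} and dominated convergence in time, $\nabla P_\delta\phi\to\nabla\phi$ strongly in $L^2(Q)^d$. Letting $\delta\to0$ and using \eqref{conv1} on the left, we arrive at (v).
\end{proof}

\begin{remark}\label{rem:lip}
Beyond the Lipschitz property, the regularity of $\partial\Om$ was used only in \eqref{elliptic}. On an arbitrary bounded Lipschitz domain, the same proof gives Theorem~\ref{thm:main} with $H^2(\Om)$ replaced by the domain of the Neumann Laplacian, equipped with its graph norm.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHJ}
M.~Braukhoff, F.~Huber, and A.~J\"ungel.
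\newblock Global martingale solutions for stochastic Shigesada-Kawasaki-Teramoto population models.
\newblock arXiv:2202.12602, 2022.

\bibitem{BPS}
M.~Braukhoff, I.~Perugia, and P.~Stocker.
\newblock An entropy structure preserving space-time formulation for cross-diffusion systems: analysis and Galerkin discretization.
\newblock arXiv:2006.13069, 2020.

\bibitem{BDPS}
M.~Burger, M.~Di~Francesco, J.-F. Pietschmann, and B.~Schlake.
\newblock Nonlinear cross-diffusion with size exclusion.
\newblock {\em SIAM J. Math. Anal.}, 42(6):2842--2871, 2010.

\bibitem{CEMP}
J.~Cauvin-Vila, V.~Ehrlacher, G.~Marino, and J.-F. Pietschmann.
\newblock Stationary solutions and large time asymptotics to a cross-diffusion-Cahn-Hilliard system.
\newblock arXiv:2307.05985, 2023.

\bibitem{DD}
S.~Dai and Q.~Du.
\newblock Weak solutions for the Cahn-Hilliard equation with degenerate mobility.
\newblock {\em Arch. Ration. Mech. Anal.}, 219(3):1161--1184, 2016.

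\bibitem{DMPZ}
E.~Davoli, G.~Marino, J.-F. Pietschmann, and N.~Zamponi.
\newblock Existence and local asymptotics for a system of cross-diffusion equations with nonlocal Cahn-Hilliard terms.
\newblock arXiv:2408.07396, 2024.

\bibitem{Egger}
H.~Egger.
\newblock Structure preserving approximation of dissipative evolution problems.
\newblock arXiv:1804.08648, 2018.

\bibitem{EMP}
V.~Ehrlacher, G.~Marino, and J.-F. Pietschmann.
\newblock Existence of weak solutions to a cross-diffusion Cahn-Hilliard type system.
\newblock {\em J. Differential Equations}, 286:578--623, 2021. Numbering as in arXiv:2007.00989.

\bibitem{EG96}
C.~M. Elliott and H.~Garcke.
\newblock On the Cahn-Hilliard equation with degenerate mobility.
\newblock {\em SIAM J. Math. Anal.}, 27(2):404--423, 1996.

\bibitem{EG97}
C.~M. Elliott and H.~Garcke.
\newblock Diffusional phase transitions in multicomponent systems with a concentration dependent mobility matrix.
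\newblock {\em Phys. D}, 109:242--256, 1997.

\bibitem{Grisvard}
P.~Grisvard.
\newblock {\em Elliptic Problems in Nonsmooth Domains}.
\newblock Pitman, Boston, 1985.

\bibitem{HJT}
X.~Huo, A.~J\"ungel, and A.~E. Tzavaras.
\newblock Existence and weak-strong uniqueness for Maxwell-Stefan-Cahn-Hilliard systems.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 41(4):797--852, 2024.

\bibitem{J15}
A.~J\"ungel.
\newblock The boundedness-by-entropy method for cross-diffusion systems.
\newblock {\em Nonlinearity}, 28(6):1963--2001, 2015.

\bibitem{Simon}
J.~Simon.
\newblock Compact sets in the space $L^p(0,T;B)$.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\end{thebibliography}

\end{document}
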